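\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Pal}{\mathrm{Pal}}
\newcommand{\cl}[1]{\overline{#1}}

\title{On the borders of episturmian and dendric words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bugeaud and Reutenauer used Ostrowski numeration to parametrize the conjugates of Christoffel words and to find their longest borders. We extend both results to all the factors of all dendric words. A factor is encoded by two paths, and its borders correspond bijectively to the inner vertices where the paths meet. We characterize the languages for which this holds. For episturmian words, on any alphabet, we obtain a single formula giving every border of every factor from one greedy and one lazy representation. We also count the unbordered conjugates of an epichristoffel word, and show that the least period of a finite episturmian word is the length of its longest unbordered factor.
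\end{abstract}

\section{Introduction}

A \emph{border} of a word $w$ is a nonempty proper prefix of $w$ which is also a suffix. To know the borders is to know the periods, since $w$ has a border of length $k$ exactly when $|w|-k$ is a period. In the theory of Sturmian words, borders have been described for several families of factors.

1. Currie and Saari \cite{CS} found the set of least periods of the factors of a Sturmian word. Saari \cite{Sa} had computed the least period of each factor of the Fibonacci word.

2. Schaeffer \cite{Sc} expressed the local periods of a characteristic Sturmian word in terms of Ostrowski numeration.

3. Gabric, Rampersad and Shallit \cite{GRS} obtained all the periods of a \emph{prefix} of a characteristic word from the lazy Ostrowski representation of its length.

4. Lapointe \cite{La} computed the least periods of the \emph{conjugates of Christoffel words}. Bugeaud and Reutenauer parametrized these conjugates by Ostrowski representations \cite[Theorem 7.3]{BR} and gave their longest borders in a theorem with seven cases \cite[Theorem 8.1]{BR}. The shorter borders are then found recursively.

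All these results concern two letters. On larger alphabets the Christoffel classes have two well-known generalizations: the epichristoffel classes \cite{Pa}, which occur in Arnoux--Rauzy words, and the perfectly clustering words, which occur in codings of interval exchanges \cite{FZ}. Arnoux--Rauzy words and codings of regular interval exchanges are both \emph{dendric} \cite{B1,B2}.

In this article we determine all the borders of all the factors of a dendric word. We attach two weighted graphs to its language. The factors correspond bijectively to the pairs of paths, one in each graph, with the same endpoints (Theorem \ref{param}). The borders of a factor correspond bijectively to the inner vertices common to its two paths, and their lengths are read from the weights (Theorem \ref{main}). Both statements hold under a condition weaker than dendricity, and this condition is also necessary. A description of the borders which allows redundant vertices holds for every recurrent nonperiodic word.

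For episturmian words the graphs are explicit, and the result becomes arithmetical (Theorem \ref{epi}). Consider the factor lying between positions $N$ and $M$ of a central word. Write $N=\sum d_iq_i$ greedily and $M=\sum e_iq_i$ lazily, with digits $0$ and $1$. The borders have as lengths those of the numbers
\[
\sum_{i\le j}(e_i-d_i)q_i \qquad (d_j=0,\ e_j=1)
\]
which are less than $M-N$. On two letters (Corollary \ref{sturm}), the case $N=0$ is the theorem of \cite{GRS}, and the case where $M-N$ is the denominator of a convergent covers the words of \cite{La,BR}. For interval exchanges, Theorem \ref{main} expresses the borders in terms of the graphs, but we do not give a closed form for the graphs themselves.

In Section \ref{unb} we turn to unbordered words. A Christoffel word of length at least $2$ has exactly two unbordered conjugates. We show that for an epichristoffel word on $k$ letters the number is twice the length of an explicit epichristoffel word on $k-1$ letters (Theorem \ref{count}). We then prove that the least period of a finite episturmian word equals the length of its longest unbordered factor, and deduce the set of least periods of any episturmian word. For the Tribonacci word, the lengths of the unbordered factors were obtained by machine in \cite{MS}.

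Several of our tools are borrowed. The closure of a factor and the two graphs are the versions, for infinite words, of constructions of Blumer et al.\ \cite{Bl}. The staircase shape of the set of words with a given closure, and the use of these graphs for border queries, are folklore in string algorithms (under the name ``basic substring structure''), and part (i) of Theorem \ref{main} is of that nature. For central words, the graph is the Sturmian graph of \cite{EMSV,EFGMS}, see also \cite[Section 9]{BR}; it was extended to any alphabet by Perrin and Reutenauer \cite{PR}. Ostrowski systems for episturmian words are due to Justin and Pirillo \cite{JP2}; see also \cite{Pe}.

Sections \ref{bisp} and \ref{numer} set up the notions we need. The parametrization is given in Section \ref{constr} and made explicit for episturmian words in Section \ref{episec}. The results on borders occupy Sections \ref{bord} and \ref{unb}.

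\section{Bispecial words}\label{bisp}

We denote by $\epsilon$ the empty word and by $\widetilde u$ the reversal of $u$. For $0\le i\le j\le |u|$, the word $u[i,j)$ is formed by the letters of $u$ of ranks $i+1,\ldots,j$.

Throughout, $L$ is the set of factors of a recurrent, nonperiodic infinite word over a finite alphabet. An \emph{occurrence} of $v\in L$ means an occurrence in a two-sided infinite word whose factors are all in $L$. The word $v$ is \emph{right special} if $vb\in L$ for at least two letters $b$. \emph{Left special} words are defined symmetrically, and \emph{bispecial} words have both properties. The empty word is bispecial.

Let $s$ be the longest word which precedes every occurrence of $v$, and $t$ the longest word which follows every occurrence of $v$. These words are finite. Indeed, suppose that $v$ is always followed, say, by the same infinite word. By recurrence this word contains $v$, so it is periodic, and it also contains every word of $L$. This is impossible. We put
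\[
\cl v=svt,\qquad \ell(v)=|s|,\qquad r(v)=|t|,
\]
and call $\cl v$ the \emph{closure} of $v$.

\begin{lemma}\label{clos}
(i) The word $\cl v$ is bispecial, and every bispecial word is its own closure.

(ii) If an occurrence of $v$ lies inside an occurrence of $w$, then the surrounding occurrence of $\cl v$ lies inside the surrounding occurrence of $\cl w$.

(iii) The word $v$ occurs only once in $\cl v$.
\end{lemma}

\begin{proof}
The occurrences of $v$ and of $svt$ correspond to each other, so (i) follows from the maximality of $s$ and $t$. In (ii), every occurrence of $w$ contains $v$ at the same place, so the letters forced by $v$ are also forced by $w$. For (iii), apply (ii) with $w=\cl v$.
\end{proof}

For $u$ bispecial, let $K(u)$ be the set of pairs $(i,j)$ of nonnegative integers such that $i+j\le|u|$ and $u[i,|u|-j)$ has closure $u$. By (iii), the map $v\mapsto(\ell(v),r(v))$ is a bijection from the words with closure $u$ onto $K(u)$. By (ii), decreasing a coordinate of a point of $K(u)$ gives another point of $K(u)$. We let $H(u)$ and $H'(u)$ be the numbers of points of $K(u)$ of the form $(i,0)$ and $(0,j)$, respectively. Thus
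\begin{equation}\label{box}
K(u)\subseteq\{0,\ldots,H(u)-1\}\times\{0,\ldots,H'(u)-1\}.
\end{equation}

The \emph{extension graph} of $z\in L$ is the bipartite graph whose edges are the pairs of letters $(a,b)$ with $azb\in L$, and whose vertices are the ends of these edges. The language is \emph{dendric} if all its extension graphs are trees. An edge $(a,b)$ is \emph{isolated} if it meets no other edge; equivalently, $az$ is not right special and $zb$ is not left special.

We say that $L$ is \emph{rectangular} if no bispecial word has an isolated edge in its extension graph. In such a language, an isolated edge is always the only edge of its graph. If the extension graphs of the bispecial words are connected, then $L$ is rectangular. In particular, \emph{every dendric language is rectangular}.

\section{Ostrowski numeration in a language}\label{numer}

We define two directed graphs whose vertices are the bispecial words. In the \emph{right graph}, each letter $b$ with $ub\in L$ gives an edge
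\[
u\longrightarrow \cl{ub}\quad\text{of weight }\ell(ub).
\]
In the \emph{left graph}, each letter $a$ with $au\in L$ gives an edge $u\to\cl{au}$ of weight $r(au)$. Every edge leads to a longer word. All \emph{paths} start at $\epsilon$, and the weight of a path is the sum of the weights of its edges.

Read a word $w\in L$ from left to right. Let $v$ and $vb$ be consecutive prefixes, and let $u=\cl v$. If $r(v)>0$, then $b$ is forced, so that $\cl{vb}=u$ and $\ell(vb)=\ell(v)$. If $r(v)=0$, then $v$ is a suffix of $u$ and the occurrences of $vb$ correspond to those of $ub$. In this case
\[
\cl{vb}=\cl{ub},\qquad \ell(vb)=\ell(v)+\ell(ub),
\]
and we follow the edge given by $b$.

In this way $w$ defines a path $\gamma(w)$ in the right graph. Its vertices are the closures of the prefixes $v$ of $w$, and \emph{its initial part ending at $\cl v$ has weight $\ell(v)$}. Reading from right to left, we get a path $\gamma'(w)$ in the left graph. Its vertices are the closures of the suffixes $v$ of $w$, and its initial part ending at $\cl v$ has weight $r(v)$.

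\begin{proposition}\label{num}
The weight is a bijection from the paths ending at $u$ in the right graph onto $\{0,\ldots,H(u)-1\}$. The same holds in the left graph, with $H'(u)$.
\end{proposition}

\begin{proof}
The words $v$ with $\cl v=u$ and $r(v)=0$ are the $u[i,|u|)$ with $0\le i<H(u)$, and their paths have weight $i$. So it suffices to show that every path is $\gamma(v)$ for some $v$ with $r(v)=0$. This is true for the empty path. If it is true for a path, and we add the edge given by $b$, then the new path is that of $vb$ followed by its forced right context.
\end{proof}

The paths ending with a given edge $z\to u$ have $H(z)$ consecutive weights, the first being the weight of the edge. Hence, for $u\ne\epsilon$, we have $H(u)=\sum H(z)$, summed over the edges $z\to u$. For a suitable order, the weights of these edges are the partial sums. This replaces the recursion for the denominators of the convergents, and the path of weight $N$ replaces the Ostrowski representation of $N$.

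\section{Construction of the factors}\label{constr}

\begin{theorem}\label{param}
The map $w\mapsto(\gamma(w),\gamma'(w))$ is an injection from $L$ into the set of pairs of paths, one in each graph, with the same last vertex. If the paths end at $u$ and have weights $i$ and $j$, then $w=u[i,|u|-j)$. The following conditions are equivalent:

(a) this map is a bijection;

(b) equality holds in \eqref{box} for every bispecial word $u$;

(c) $L$ is rectangular.
\end{theorem}

\begin{proof}
Both paths of $w$ end at $\cl w$, and their weights are $\ell(w)$ and $r(w)$. This gives the first two assertions. With Proposition \ref{num}, it also shows that (a) and (b) are equivalent.

Assume (c). We show by induction on $i+j$ that $(i,j)\in K(u)$ whenever $i<H(u)$ and $j<H'(u)$. We may suppose that $i,j\ge1$, so that $u\neq\epsilon$. By induction, $K(u)$ contains $(i-1,j-1)$, $(i-1,j)$ and $(i,j-1)$. The corresponding words are nonempty, so they have the form $azb$, $az$ and $zb$, where $a,b$ are letters. Since $r(az)=j>0$ and $\ell(zb)=i>0$, the edge $(a,b)$ is isolated in the extension graph of $z$. It is therefore the only edge, and every occurrence of $z$ extends to $azb$. Thus $\cl z=u$, that is, $(i,j)\in K(u)$.

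Conversely, let $(a,b)$ be an isolated edge for a bispecial word $z$. Then $az$, $zb$ and $azb$ have the same closure $u$, whereas $\cl z=z\ne u$. With $i=\ell(zb)$ and $j=r(az)$, the set $K(u)$ contains $(i,j-1)$ and $(i-1,j)$, but not $(i,j)$. So (b) fails.
\end{proof}

\section{Episturmian words}\label{episec}

Let $x_1x_2\cdots$ be a sequence of letters, called the \emph{directive word}. Put $p_0=\epsilon$, and let $p_j=\Pal(x_1\cdots x_j)$ be the shortest palindrome beginning with $p_{j-1}x_j$. The $p_j$ are the \emph{central words}, their limit $\mathbf s$ is a \emph{standard episturmian word}, and their factors are the \emph{finite episturmian words}. We use the following classical facts \cite{AR,DJP,JP1}.

Let $P(j)$ be the largest $i<j$ such that $x_i=x_j$, with $P(j)=0$ if there is none. Then
\[
p_j=p_{j-1}x_jp_{j-1}\ \text{ if }P(j)=0,\qquad
p_j=p_{j-1}\,p_{P(j)-1}^{-1}\,p_{j-1}\ \text{ otherwise.}
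\]
Moreover $p_j=h_jp_{j-1}$, with $h_j=\psi_{x_1}\circ\cdots\circ\psi_{x_{j-1}}(x_j)$, where the morphism $\psi_a$ fixes $a$ and sends every other letter $b$ to $ab$. The word $h_j$ is primitive. We call it the \emph{standard word} directed by $x_1\cdots x_j$. Its conjugation class is an \emph{epichristoffel class}; on two letters, it is a Christoffel class. With $q_0=1$ and $q_j=|h_j|$, the formulas above give
\begin{equation}\label{rec}
|p_n|=q_1+\cdots+q_n,\qquad q_j=\sum_{P(j)\le i<j}q_i .
\end{equation}

Suppose now that the alphabet has at least two letters and that each of them occurs infinitely often in the directive word. Then $\mathbf s$ is an \emph{Arnoux--Rauzy word}. It is recurrent and nonperiodic, and its language $L$ is closed under reversal. The left special words are the prefixes of $\mathbf s$, and each of them can be extended on the left by every letter. The bispecial words are the $p_j$. Since we may change the directive word after $x_n$, and enlarge the alphabet, this assumption is harmless when we study the factors of $p_n$.

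\begin{proposition}\label{graph}
The language $L$ is rectangular, and $H(p_j)=H'(p_j)=q_j$. If $p_j$ is identified with $j$, then the right graph and the left graph both become the graph $\Gamma$ which has an edge
\[
i\longrightarrow j\quad\text{of weight } q_{i+1}+\cdots+q_{j-1}
\]
whenever $P(j)\le i<j$.
\end{proposition}

\begin{proof}
Since $p_ix_{i+1}$ is a prefix of $\mathbf s$, we have $ap_ix_{i+1}\in L$ for every letter $a$. By reversal, $x_{i+1}p_ib\in L$ for every letter $b$. So the extension graph of $p_i$ is connected, and $L$ is rectangular.

For $j\geq 1$, a suffix of $p_j$ has closure $p_j$ if and only if it is longer than $p_{j-1}$, by Lemma \ref{clos}. Hence $H(p_j)=q_j$, and $H'(p_j)=q_j$ by reversal.

Fix $i$ and a letter $b$. There is exactly one $j$ with $x_j=b$ and $P(j)\le i<j$. The word $p_ib$ is a suffix of $p_{j-1}x_j$. It is therefore obtained from $p_j$ by deleting $g=q_{i+1}+\cdots+q_{j-1}$ letters on the left and $q_j-1$ letters on the right. By \eqref{rec} we have $g<q_j$. Theorem \ref{param}(b) now gives $\cl{p_ib}=p_j$ and $\ell(p_ib)=g$. The left graph is obtained by reversal.
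\end{proof}

Thus a path of $\Gamma$ ending at $n$ has as weight the sum of the $q_j$, $1\le j\le n$, such that $j$ is \emph{not} on the path.

Fix $n$, and let $0\le N\le|p_n|$. The \emph{greedy digits} $d_j=d_j(N)\in\{0,1\}$ are defined for $j=n,n-1,\ldots,1$ by
\[
d_j=1\iff N-\sum_{j<i\le n}d_iq_i\ge q_j .
\]
Since $q_j\le|p_{j-1}|+1$, the remainder after step $j$ is at most $|p_{j-1}|$, so that $N=\sum d_jq_j$. The \emph{lazy digits} of $M$, for $0\le M\le |p_n|$, are
\[
e_j=e_j(M)=1-d_j(|p_n|-M).
\]
They satisfy $M=\sum e_jq_j$, and $e_j=1$ exactly when $M-\sum_{j<i\le n}e_iq_i>|p_{j-1}|$.

\begin{lemma}\label{digits}
If a path of $\Gamma$ ending at $n+1$ has weight $N$, then it passes through $j\in\{1,\ldots,n\}$ if and only if $d_j(N)=0$.
\end{lemma}

\begin{proof}
Put $\eta_j=0$ if $j$ is on the path and $\eta_j=1$ otherwise, so that $N=\sum_{j\le n}\eta_jq_j$. Let $R_j=\sum_{i\le j}\eta_iq_i$. If $\eta_j=1$, then $R_j\ge q_j$. If $\eta_j=0$, then $R_j$ is the weight of a path ending at $j$, so $R_j<q_j$ by Propositions \ref{num} and \ref{graph}. Hence the $\eta_j$ obey the greedy rule.
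\end{proof}

\section{Borders}\label{bord}

\subsection{The two theorems}

We return to an arbitrary language $L$ as in Section \ref{bisp}. Let $w\in L$ be nonempty. A \emph{meeting point} of $w$ is a vertex common to $\gamma(w)$ and $\gamma'(w)$, other than $\epsilon$ and $\cl w$. For a meeting point $z$, let $g(z)$ and $g'(z)$ be the weights of the initial parts of the two paths ending at $z$, and put
\[
\beta(z)=|z|-g(z)-g'(z).
\]

\begin{theorem}\label{main}
(i) The lengths of the borders of $w$ are the positive values taken by $\beta$ at the meeting points of $w$.

(ii) Suppose that $L$ is rectangular, for example dendric. Then $v\mapsto\cl v$ is a bijection from the borders of $w$ onto its meeting points, and it preserves the order by length. The border corresponding to $z$ is $z[g(z),|z|-g'(z))$, of length $\beta(z)$.

(iii) If $L$ is not rectangular, then some word of $L$ has more meeting points than borders.
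\end{theorem}

In the rectangular case, the longest border thus comes from the last meeting point. By Theorem \ref{param}, the words with exactly $k$ borders correspond bijectively to the pairs of paths with the same endpoints and exactly $k$ common inner vertices. This applies to the codings of regular interval exchanges. It therefore applies to all perfectly clustering words: such a word occurs in a coding of a symmetric interval exchange \cite{FZ}, which a small change of the lengths makes regular.

For episturmian words, only the two ends of the factor are needed.

\begin{theorem}\label{epi}
Let $x_1\cdots x_n$ be any word, let $p=\Pal(x_1\cdots x_n)$, and let $0\le N<M\le|p|$. Let $d_j$ be the greedy digits of $N$ and $e_j$ the lazy digits of $M$. Put
\[
J=\{j\mid d_j=0,\ e_j=1\},\qquad \beta_j=\sum_{i=1}^{j}(e_i-d_i)q_i .
\]
The numbers $\beta_j$, $j\in J$, are positive and strictly increasing, and one of them is $M-N$. Those which precede it are exactly the lengths of the borders of $p[N,M)$.

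If $N<q_n$ and $M>|p_{n-1}|$, then $M-N$ is the last of these numbers, and $p[N,M)$ has $|J|-1$ borders.
\end{theorem}

The last two inequalities hold as soon as the factor does not occur in $p_{n-1}$, so they can always be arranged.

As an example, take the directive word $abcab$. Then $(q_1,\ldots,q_5)=(1,2,4,7,13)$ and $p$ is a prefix of the Tribonacci word. For $N=4$ and $M=20$ we have $d=(0,0,1,0,0)$ and $e=(1,1,1,0,1)$. Hence $J=\{1,2,5\}$, with values $1,3,16$. The borders of $p[4,20)=abaabacababacaba$ are indeed $a$ and $aba$.

Both theorems are proved in Section \ref{proofs}.

\subsection{Consequences}

We first consider conjugates. The word $p_n=h_np_{n-1}$ has period $q_n$ and length at least $2q_n-1$. So the conjugates of $h_n$ are the words
\begin{equation}\label{conj}
w_N=p_n[N,N+q_n),\qquad 0\le N<q_n .
\end{equation}
Theorem \ref{epi}, with $M=N+q_n$, gives all the borders of all the words of an epichristoffel class.

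Next we translate the theorem into the usual Ostrowski digits. Let $a_1,a_2,\ldots$ be positive integers, and put $b_1=a_1-1$ and $b_i=a_i$ for $i\ge2$. Let $Q_{-1}=0$, $Q_0=1$ and $Q_i=a_iQ_{i-1}+Q_{i-2}$; these numbers are written $q_i$ in \cite{BR}. Let $\mathbf s$ be the characteristic Sturmian word directed by $a^{b_1}b^{b_2}a^{b_3}\cdots$. Greedy and lazy Ostrowski representations are understood as in \cite[Section 3]{BR}.

\begin{corollary}\label{sturm}
Let $0\le N<M$. Let $N=\sum D_iQ_{i-1}$ be the greedy representation of $N$, and $M=\sum E_iQ_{i-1}$ the lazy representation of $M$. The lengths of the borders of $\mathbf s[N,M)$ are the numbers less than $M-N$ among
\[
\sum_{k<i}(E_k-D_k)Q_{k-1}+tQ_{i-1},\qquad i\ge1,\quad 1\le t\le\min\{E_i,\,b_i-D_i\},
\]
and these numbers are all distinct.
\end{corollary}

\begin{proof}
Choose $m$ with $M<Q_m$, and let $n=b_1+\cdots+b_m$. Divide $\{1,\ldots,n\}$ into consecutive blocks of sizes $b_1,\ldots,b_m$. By \eqref{rec}, $q_j=Q_{i-1}$ on the $i$th block, and $|p_n|=Q_m+Q_{m-1}-2\geq M$. Performed block by block, the two algorithms of Section \ref{episec} are the usual greedy and lazy Ostrowski algorithms. On the $i$th block, the digits $d_j=1$ occupy the last $D_i$ places and the digits $e_j=1$ occupy the first $E_i$ places. So $J$ contains exactly the first $\min\{E_i,b_i-D_i\}$ places of this block, and Theorem \ref{epi} applies.
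\end{proof}

For $N=0$ this is the theorem of \cite{GRS}. For $0\le N<Q_m$ and $M=N+Q_m$, the factor is the word $V_m$ of \cite[Theorem 8.1]{BR}, and the corollary replaces the seven cases of that theorem.

Let us see, for instance, where the exceptional exponent in case (iii) of that theorem comes from. If $N\ge Q_{m-1}$, the lazy representation of $N+Q_m$ is that of $N$ followed by a digit $1$. Hence $\sum_{k<m}(E_k-D_k)Q_{k-1}=(D_m-E_m)Q_{m-1}$. When $\min\{E_m,b_m-D_m\}\ge1$, the longest border therefore has length
\[
\min\{D_m,\,b_m-E_m\}\,Q_{m-1}.
\]
Here $E_m$ is $D_m$ or $D_m-1$. The exponent exceeds $\min\{D_m,b_m-D_m\}$ exactly when $E_m=D_m-1$ and $b_m-D_m<D_m$.

\subsection{Proofs of Theorems \ref{main} and \ref{epi}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Let $v$ be a border of $w$. Being a prefix and a suffix of $w$, it has its closure on both paths. We have $\cl v\ne\epsilon$. We also have $\cl v\ne\cl w$, because $v$ occurs twice in $w$ and only once in $\cl v$. So $\cl v$ is a meeting point. By Section \ref{numer}, $g(\cl v)=\ell(v)$ and $g'(\cl v)=r(v)$, whence
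\[
|v|=\beta(\cl v).
\]
In particular, distinct borders have distinct closures. A shorter border is a factor of a longer one, so the order by length is preserved, by Lemma \ref{clos}(ii).

Conversely, let $z$ be a meeting point, and write $g=g(z)$, $g'=g'(z)$. Some prefix $v_1$ of $w$ has closure $z$, and $\ell(v_1)=g$. The word $y=z[g,|z|)$ is $v_1$ followed by its forced right context. So one of the words $y$ and $w$ is a prefix of the other. If $w$ were a prefix of $y$, then Lemma \ref{clos}(ii) and $\cl{v_1}=\cl y=z$ would give $\cl w=z$, which is excluded. Hence $y$ is a proper prefix of $w$. Symmetrically, $y'=z[0,|z|-g')$ is a proper suffix of $w$. If $\beta(z)>0$, the word $v=z[g,|z|-g')$ is a nonempty prefix of $y$ and a suffix of $y'$, so it is a border of $w$. This proves (i).

By Proposition \ref{num}, we have $g<H(z)$ and $g'<H'(z)$. If $L$ is rectangular, Theorem \ref{param} gives $(g,g')\in K(z)$. So $v$ is defined and has closure $z$. Since $z\ne\epsilon$, the word $v$ is nonempty, and it is a border as before. This proves (ii).

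For (iii), let $(a,b)$ be an isolated edge for a bispecial word $y$. The words $ay$, $yb$ and $ayb$ have the same closure $u\ne y$. By recurrence, some $w\in L$ longer than $u$ begins with $yb$ and ends with $ay$. Then $u$ is a meeting point of $w$, with $g(u)=\ell(yb)$ and $g'(u)=r(ay)$, so that $\beta(u)=|y|$. A border with closure $u$ would be the prefix of $w$ of length $|y|$. But this prefix is $y$, whose closure is $y$. Hence the injection $v\mapsto\cl v$ misses $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{epi}]
Continue $x_1\cdots x_n$ into the directive word of an Arnoux--Rauzy word, taking for $x_{n+1}$ a new letter $c$. Then $p_{n+1}=pcp$ and $q_{n+1}=|p|+1$. Consider
\[
W=p[N,|p|)\;c\;p[0,M).
\]
This word is obtained from $p_{n+1}$ by deleting $N$ letters on the left and $|p|-M$ letters on the right. Both numbers are less than $q_{n+1}$. By Theorem \ref{param} and Proposition \ref{graph}, the two paths of $W$ end at $n+1$ and have weights $N$ and $|p|-M$.

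By Lemma \ref{digits}, the inner vertices of these paths are the $j$ with $d_j=0$ and the $j$ with $e_j=1$, respectively. So $J$ is the set of meeting points of $W$. For $j\in J$,
\[
\beta(p_j)=\sum_{i\le j}q_i-\sum_{i\le j}d_iq_i-\sum_{i\le j}(1-e_i)q_i=\beta_j .
\]
By Theorem \ref{main}(ii), the $\beta_j$, $j\in J$, are the lengths of the borders of $W$, in increasing order. Now $p[N,M)$ is itself a border of $W$, and its own borders are the shorter borders of $W$. This proves the first part.

If $N<q_n$ and $M>|p_{n-1}|$, then $d_n=0$ and $e_n=1$. Thus $n\in J$, and $\beta_n=M-N$.
\end{proof}

\section{Unbordered words and least periods}\label{unb}

We keep the notation of Section \ref{episec}. By Theorems \ref{param} and \ref{main}, the nonempty unbordered factors of $\mathbf s$ correspond bijectively to the ordered pairs of paths of $\Gamma$ which end at the same vertex $n\ge1$ and have no common inner vertex.

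\subsection{Unbordered conjugates}

Let $x_1\cdots x_n$ contain $k\ge2$ distinct letters. Replace each run of equal letters by a single letter, obtaining $z_1\cdots z_m$, and let $P_z$ be the function $P$ for this word. Define the \emph{reduced word} $y_2\cdots y_m$ as follows: $y_j$ is a new letter if $P_z(j)=0$, and $y_j=y_{P_z(j)+1}$ otherwise. This makes sense because $P_z(j)\le j-2$. The reduced word contains $k-1$ distinct letters.

\begin{theorem}\label{count}
The number of unbordered conjugates of the standard word directed by $x_1\cdots x_n$ is twice the length of the standard word directed by the reduced word $y_2\cdots y_m$.
\end{theorem}

For $k=2$, the second standard word is a letter, and we find the two Christoffel words of the class. For $k=3$, the number is twice the length of a Christoffel word. The directive word $abcabc\cdots$ reduces to an alternating binary word. So the standard Tribonacci words of lengths $2,4,7,13,24,\ldots$ have $2,4,6,10,16,\ldots$ unbordered conjugates, twice the Fibonacci numbers.

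\begin{proof}
If $x_n=x_{n-1}$, then $h_n=h_{n-1}$. So we may assume that $x_n\ne x_{n-1}$, and then $q_n>q_{n-1}$ by \eqref{rec}. The words $w_N$ of \eqref{conj} are distinct, since $h_n$ is primitive. Put $N'=|p_{n-1}|-N$.

If $N'\ge q_n$, then $w_N$ is a factor of $p_{n-1}$. It has the period $q_{n-1}<q_n$, so it is bordered. If $N'<q_n$, then the paths of $w_N$ end at $n$ and have weights $N$ and $N'$, whose sum is $q_1+\cdots+q_{n-1}$. When $w_N$ is unbordered, each vertex $1,\ldots,n-1$ is missed by at least one of the paths, hence by exactly one, in view of this sum. Conversely, take two paths ending at $n$ whose inner vertices partition $\{1,\ldots,n-1\}$. Their weights are less than $q_n$ and add up to $|p_{n-1}|$, so they define an unbordered $w_N$.

We must therefore count the colourings of $\{1,\ldots,n-1\}$ in two colours such that each colour, together with $0$ and $n$, forms a path. Let $1=i_1<\cdots<i_{t-1}$ be the first elements of the maximal intervals of one colour, and put $i_t=n$. All the edges $i\to i+1$ exist. The only requirement is thus that the jump over each interval, from $i_s-1$ to $i_{s+1}$, be an edge. This means that $P(i_{s+1})<i_s$ for $1\le s<t$. There are two choices for the colour of $1$, so the number of colourings is $2f_n$, where
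\[
f_1=1,\qquad f_j=\sum_{P(j)<i<j}f_i\quad(j\ge2).
\]

If $x_j=x_{j-1}$, then $f_j=0$. If $j\ge2$ begins a run, then the range $P(j)<i<j$ is a union of complete runs. So $f_n$ does not change when the runs are collapsed, and we may assume that $x_1\cdots x_n=z_1\cdots z_m$.

The map $j\mapsto P(j)+1$ is injective on the indices with $P(j)\ne0$, and it sends each of them to a smaller index. Hence, in the reduced word, the occurrence of the letter $y_j$ which precedes position $j$ is at position $P(j)+1$, and there is none when $P(j)=0$. The recursion for $f_2,\ldots,f_m$ is then the recursion \eqref{rec} for $y_2\cdots y_m$, with $f_1=1$ in the role of $q_0$. So $f_m$ is the length of the standard word directed by the reduced word.
\end{proof}

\subsection{Least periods}

An unbordered factor of a word is never longer than the least period of this word. The question of equality goes back to Ehrenfeucht and Silberger \cite{ES}. Equality is known for finite Sturmian words; see \cite{dL,CS}. We show that it persists on any alphabet.

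\begin{theorem}\label{period}
The least period of a nonempty finite episturmian word is equal to the length of its longest unbordered factor.
\end{theorem}

\begin{proof}
Let $w$ be a factor of the Arnoux--Rauzy word $\mathbf s$, with least period $\pi$. We find an unbordered factor of length $\pi$ by induction on $|w|$. We may assume that $w$ is bordered. Its longest border $v$ has length $|w|-\pi$. Write $w=aw'=w''c$, where $a$ and $c$ are letters. If $w'$ or $w''$ has least period $\pi$, the induction hypothesis applies. Suppose that both have a smaller period.

Then $w''$ has a border $y$ and $w'$ has a border $y'$, both of length at least $|v|$. The word $yc$ is a suffix of $w$. By the maximality of $v$, it is not a prefix of $w$, although $y$ is. So $y$ is right special. Symmetrically, $y'$ is left special. Replacing $w$ by its reversal if necessary, we assume that $|y|\le|y'|$.

Write $y=az$. The word $z$ is a prefix of $y'$ and a suffix of $y$, so it is bispecial, hence a palindrome. The word $\widetilde y=za$ is left special and not longer than $y'$. As both are prefixes of $\mathbf s$, the word $za$ is a prefix of $y'$. So $w$ begins with $aza=ya$. Since $yc$ is not a prefix of $w$, we get $a\ne c$.

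On the other hand, $|v|\le|z|+1$, so that $v$ is a prefix of $az$ and a suffix of $zc$. Since $z$ is a palindrome, this gives $v=az_1=\widetilde{z_1}\,c$ for some prefix $z_1$ of $z$. Counting the occurrences of $a$ on both sides, we get $a=c$, a contradiction.
\end{proof}

We deduce an extension to all episturmian words of the theorem of Currie and Saari \cite{CS}.

\begin{corollary}
For any directive word, the least periods of the nonempty factors of $\mathbf s$ are the numbers
\[
q_n-\sum_{j\in D}q_j ,\qquad n\geq 1,
\]
where $D$ is the set of those $j\in\{1,\ldots,n-1\}$ which lie on neither of two paths of $\Gamma$ ending at $n$ and having no common inner vertex. The two paths may both be the single edge $0\to n$.
\end{corollary}

\begin{proof}
The factors of $p_n$ and the part of $\Gamma$ up to $n$ depend only on $x_1\cdots x_n$, so we may assume that $\mathbf s$ is an Arnoux--Rauzy word. By Theorem \ref{period}, the least periods are the lengths of the unbordered factors. The length of such a factor is $|p_n|$ minus the weights of its two paths. In the sum of these weights, $q_j$ is counted twice for $j\in D$, once for the other $j<n$, and not at all for $j=n$.
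\end{proof}

Unlike Theorem \ref{main}, Theorem \ref{period} does not extend to all dendric words. Code the rotation by $\alpha$ on $[0,1)$ with the letters $a,b,c$ on the intervals $[0,\xi)$, $[\xi,1-\alpha)$, $[1-\alpha,1)$. Take $\alpha$ close to $0.27$ and $\xi$ close to $0.55$, with $1,\alpha,\xi$ rationally independent. This is a regular exchange of three intervals, and the coding of the point $0.5$ begins with $acaabcaa$. This word has least period $7$. Its two factors of length $7$, namely $acaabca$ and $caabcaa$, are both bordered.

\end{document}
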